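\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ol}{\varphi}
\newcommand{\cF}{\mathcal F}

\title{Short Proofs for the Overlap Number of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two sets {\it overlap} if they meet and neither contains the other. The
{\it overlap number} $\ol(G)$ is the least number of elements needed to realize
$G$ as the overlap graph of a family of sets. We give short proofs of the four
theorems of Cranston, Korula, LeSaulnier, Milans, Stocker, Vandenbussche, and
West on this parameter. For a graph $G$ with $n$ vertices and $e$ edges:
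(1)~If $G$ is a tree and $n\ge3$, then $\ol(G)$ is the order of a largest
subtree whose leaves all have neighbors of degree 2, and an optimal
representation can be found in linear time.
(2)~If $\delta(G)\ge2$ and $G\ne K_3$, then $\ol(G)\le e-1$; triangle-free
graphs without star-cutsets attain this bound.
(3)~If $G$ is planar and $n\ge5$, then $\ol(G)\le 2n-5$; quadrangulations
without star-cutsets attain this bound.
(4)~If $n\ge14$, then $\ol(G)\le\lfloor n^2/4-n/2-1\rfloor$; for even $n$, the
graph $K_{n/2,n/2}$ minus a perfect matching attains this bound.
We also show that the bound in (4) is not attained for odd $n\ge21$.
\end{abstract}

\section{Introduction}

Every graph is the intersection graph of a family of finite sets. Erd\H{o}s,
Goodman, and P\'osa~\cite{EGP} showed that the number of elements required is
the number of cliques needed to cover the edges, and that $n^2/4$ cliques always
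suffice for $n$ vertices.

In an {\it overlap representation} $f$ of $G$, each vertex $v$ receives a
nonempty finite set $f(v)$, and the edges are exactly the pairs of vertices
whose sets overlap. The {\it size} of $f$ is the number of elements used, and
the least possible size is the {\it overlap number} $\ol(G)$. Rosgen~\cite{Ros}
introduced this parameter and computed it for complete graphs, paths, cycles,
and caterpillars; see also Rosgen and Stewart~\cite{RS}. Cranston et
al.~\cite{CKL} then proved the four results listed in the abstract. We know of
no other proofs of them.

Our proofs begin by adding one element to the ground set and treating each set
and its complement alike. Containment and disjointness then become a single
relation, so the two kinds of nonadjacency no longer need separate treatment.

Section 2 deals with trees. A preorder numbering gives an optimal representation
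at once, and the lower bound is a direct count. These replace the two inductions
in~\cite{CKL}, which attach caterpillars and delete elements. Section 3 gives
the bounds in terms of edges. In Section 4, a greedy choice of triangular faces
gives the planar bound. Section 5 derives the bound for all $n$-vertex graphs
from one clique cover and the averaging argument behind Mantel's Theorem. The
proof in~\cite{CKL} first solves the extremal problem for an auxiliary parameter,
the pure overlap number, using results on planar graphs. It then analyzes
bipartite graphs, other triangle-free graphs, and four classes of graphs with
triangles. Our proof needs neither that parameter nor planarity.

One assertion in the arXiv version of~\cite{CKL} needs correction. The bound in
(4) is said there to be attained for odd $n$ as well. The example offered does
not attain it, and for odd $n\ge21$ no graph does (Proposition~\ref{odd}).

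The language of splits used below is standard in the theory of median graphs;
see Bandelt, Chepoi, and Eppstein~\cite{BCE}. Our count for trees was suggested
by the fact, discussed there, that a median-generating set of a squaregraph
contains all vertices of degree 2. Other borrowed ideas are credited where they
appear. Apart from Euler's Formula, the only result we quote is Beineke's
characterization of line graphs, which settles a five-vertex base case in
Section 4.

We write $e(G)$ for the number of edges, $d(v)$ for the degree of $v$, and
$N(v)$ and $N[v]$ for its open and closed neighborhoods. For distinct vertices
$u$ and $w$, we say that $u$ {\it dominates} $w$ if $N(w)\subseteq N(u)$, and
that they are {\it twins} if $N(w)=N(u)$. A vertex is {\it simplicial} if its
neighbors are pairwise adjacent; this includes vertices of degree at most 1.
A {\it star-cutset} is a separating set in which some vertex is adjacent to all
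the others. Passing to an induced subgraph cannot increase $\ol$.

A {\it split} of a finite set $X$ of {\it points} is a partition of $X$ into two
nonempty {\it sides}. It {\it cuts} a set $B$ if both sides meet $B$. Two splits
{\it cross} if each side of one meets each side of the other; equivalently, one
cuts both sides of the other. A {\it crossing representation} of $G$ assigns
splits to the vertices so that the edges are exactly the crossing pairs. We
speak of a vertex and its split interchangeably.

\begin{lemma}\label{splits}
The least number of points in a crossing representation of $G$ is $\ol(G)+1$.
\end{lemma}
\begin{proof}
Fix $z\in X$, and record each split by its side avoiding $z$. This is a bijection
from the splits of $X$ to the nonempty subsets of $X-\{z\}$. Two recorded sets
$A$ and $B$ both miss $z$, so their splits cross if and only if $A\cap B$, $A-B$,
and $B-A$ are nonempty.
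\end{proof}

Both of our lower bounds rest on the next lemma. Part (a) is the form for splits
of a containment lemma of Rosgen~\cite{Ros,RS}.

\begin{lemma}\label{uncut}
Let $B$ be a side of a vertex $v$ in a crossing representation of $G$.

{\rm(a)} If $H$ is a connected subgraph of $G-N[v]$ and some vertex of $H$ does
not cut $B$, then no vertex of $H$ cuts $B$.

{\rm(b)} Let $B'$ be a side of another vertex $v'$. If $v'$ does not cut $B$ and
$v$ does not cut $B'$, then $B$ and $B'$ are disjoint or $v$ and $v'$ are twins.
\end{lemma}
\begin{proof}
(a) Suppose that $xy\in E(H)$ and $x$ does not cut $B$. One side of $x$ lies in
$X-B$. Since $y$ cuts that side, it cuts $X-B$. Since $y$ does not cross $v$, it
cannot also cut $B$.

(b) If $B$ and $B'$ meet, then each contains the other, so $v$ and $v'$ have the
same split.
\end{proof}

\section{The overlap number of a tree}

As in~\cite{CKL}, a {\it skeleton} is a tree with at least three vertices in
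which every leaf has a neighbor of degree 2. Let $T$ be a tree with at least
three vertices. Examine its leaves in turn, deleting each one whose neighbor
currently has degree at least 3. What remains is a skeleton $S$ having the same
nonleaves as $T$. The following construction extends Rosgen's construction for
caterpillars.

\begin{lemma}\label{treeupper}
The tree $T$ has an overlap representation by intervals in
$\{1,\dots,|V(S)|\}$.
\end{lemma}
\begin{proof}
Root $S$ at a leaf, and identify its vertices with their numbers in a
depth-first preorder. A nonleaf $v$ has a parent $p(v)$ and at least one child.
Its descendants in $S$, including $v$, form an interval $D(v)$ that starts at $v$.
Put
\[
f(v)=[p(v),v]\ \text{ for each nonleaf }v,\qquad
f(x)=D(v)\ \text{ for each leaf $x$ of $T$ adjacent to $v$}.
\]

Any two sets $D(v)$ are nested or disjoint, so no two leaves overlap.

Consider nonleaves $v<w$. If $v<p(w)$, then their sets are disjoint. If $v=p(w)$,
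then they overlap. If $v>p(w)$, then $v$ is a proper descendant of $p(w)$, so
$f(v)\subseteq f(w)$.

Finally, compare $D(v)$ with $f(w)$ for nonleaves $v$ and $w$. If $v=w$, then
they overlap, since $v$ has a child. If $v$ is a proper ancestor of $w$, then
$D(v)$ contains both ends of $f(w)$ and hence all of it. Otherwise $D(v)$
contains neither end, so it lies inside $f(w)$ or is disjoint from it.
\end{proof}

For the lower bound we exhibit enough pairwise disjoint nonempty sets of points.

\begin{theorem}\label{treelower}
Every skeleton $S$ with $n$ vertices satisfies $\ol(S)\ge n$.
\end{theorem}
\begin{proof}
Given a crossing representation of $S$ on $X$, we must show that $|X|\ge n+1$.
Two crossing splits need four points, so we may assume $S\ne P_3$. Now $S$ has no
twins, since twins in a tree are leaves with a common neighbor.

For $v\in N(u)$, call a side of $v$ {\it free at $u$} if no other neighbor of $u$
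cuts it. Let $\alpha(u,v)\in\{0,1,2\}$ be the number of such sides. A
{\it corner} of the edge $uv$ is the intersection of a side of $v$ free at $u$
with a side of $u$ free at $v$. Thus $uv$ has $\alpha(u,v)\alpha(v,u)$ corners,
which are nonempty and pairwise disjoint.

{\it Claim 1: Corners of different edges are disjoint.}
Let $v,u,\dots,u',v'$ be the shortest path containing the two edges, where $u=u'$
is allowed. Let $B$ be a side of $v$ free at $u$, and let $B'$ be a side of $v'$
free at $u'$. The third vertex of the path does not cut $B$, so by
Lemma~\ref{uncut}(a) neither does $v'$. Symmetrically, $v$ does not cut $B'$. By
Lemma~\ref{uncut}(b), $B\cap B'=\varnothing$.

{\it Claim 2: $\sum_{v\in N(u)}\alpha(u,v)\ge2$ for every vertex $u$.}
Order the sides of the neighbors of $u$ by inclusion. No two of these neighbors
cross. Hence a neighbor that cuts such a side $B$ does not cut $X-B$, and so it
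has a side properly contained in $B$. Every minimal side is therefore free at
$u$. There are at least two minimal sides, one within each side of any given
neighbor.

{\it Claim 3: $\alpha(u,v)\alpha(v,u)\ge\alpha(u,v)+\alpha(v,u)-1$ for every edge
$uv$.}
This can fail only when one factor is 2 and the other is 0. Suppose that
$\alpha(u,v)=2$. Another neighbor of $u$ would cut neither side of $v$ and so be
a twin of $v$. Hence $u$ is a leaf, and $v$ has exactly one other neighbor. That
neighbor fails to cut some side of $u$, so $\alpha(v,u)\ge1$.

Summing over the $n-1$ edges yields
\[
|X|\ \ge\sum_{uv\in E(S)}\alpha(u,v)\alpha(v,u)\ \ge\ 2n-(n-1)=n+1.\qedhere
\]
\end{proof}

\begin{theorem}\label{tree}
If $T$ is a tree with at least three vertices, then $\ol(T)$ is the order of a
largest skeleton in $T$. An optimal representation can be computed in linear
time.
\end{theorem}
\begin{proof}
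Let $S$ be the skeleton obtained above by deleting leaves. Any skeleton $S'$ in
$T$ is an induced subgraph, so $|V(S')|\le\ol(S')\le\ol(T)\le|V(S)|$. Taking
$S'=S$ gives equality. One pass over the leaves finds $S$, and one depth-first
search finds the intervals of Lemma~\ref{treeupper}, each recorded by its
endpoints.
\end{proof}

\section{Bounds in terms of the number of edges}

The remaining upper bounds use two tools. The first adapts the correspondence
in~\cite{EGP} between elements and cliques.

\begin{lemma}[\rm Cover Bound]\label{cover}
Let $\cF$ be a family of cliques in a graph $G$ without isolated vertices.
Suppose that for every edge $uv$, each of the four subsets of $\{u,v\}$ is the
intersection of $\{u,v\}$ with some member of $\cF$. Then $\ol(G)\le|\cF|-1$.
\end{lemma}
\begin{proof}
Use the members of $\cF$ as points, and let $v$ split them into those that
contain $v$ and those that do not. Adjacent vertices cross by hypothesis.
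Nonadjacent vertices do not cross, since no member contains both. Apply
Lemma~\ref{splits}.
\end{proof}

The second tool removes a vertex. Its first statement is due to Rosgen, and its
second extends a lemma in~\cite{CKL} about leaves.

\begin{lemma}[\rm Deletion Bound]\label{deletion}
Let $v$ be a vertex of a graph $G\ne K_1$. If $v$ is isolated or has a twin, then
$\ol(G)=\ol(G-v)$. If $v$ is simplicial, then $\ol(G)\le\ol(G-v)+2$.
\end{lemma}
\begin{proof}
Start with an overlap representation of $G-v$. An isolated vertex can take the
union of all the sets, and a twin can copy the set of its twin.

If $v$ is simplicial, then give it two new elements $a$ and $b$. Add $a$ to the
set of each neighbor of $v$. Add both $a$ and $b$ to the set of any other vertex
whose set contains that of a neighbor of $v$. Now $\{a,b\}$ overlaps exactly the
sets of the neighbors, and all old overlaps persist.

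Before the change, the sets of the neighbors overlapped pairwise. Hence any two
sets that grow already met, and disjoint sets stay disjoint. If a set grows, then
a set properly containing it cannot belong to a neighbor, so it gains both $a$
and $b$. Equal sets stay nested, since the possible gains $\varnothing$, $\{a\}$,
$\{a,b\}$ form a chain. Thus no other overlap arises.
\end{proof}

The construction in~\cite{CKL} for the next bound is the Cover Bound with
$\cF=E(G)$.

\begin{theorem}\label{edgeupper}
If $\delta(G)\ge2$ and $G\ne K_3$, then $\ol(G)\le e(G)-1$.
\end{theorem}
\begin{proof}
The Cover Bound applies to $E(G)$ unless some edge $uv$ meets every edge. In that
case all other vertices have neighborhood $\{u,v\}$. Deleting twins then gives
$\ol(G)=\ol(K_3)=3$, while $e(G)\ge5$.
\end{proof}

\begin{theorem}\label{edgelower}
Let $G$ be triangle-free. If $G-N[v]$ is connected or empty for every vertex $v$,
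as it is when $G$ has no star-cutset, then $\ol(G)\ge e(G)-1$.
\end{theorem}
\begin{proof}
We may assume that $G$ has an edge. Take a crossing representation on $X$; note
that $|X|\ge4$. We must show that $|X|\ge e(G)$.

If $u$ and $v$ are twins, then $v$ is isolated in $G-N[u]$ and hence is its only
vertex. Thus $G=K_{2,m}$ with $m=d(u)$. The hypothesis at a neighbor of $u$
forces $m\le2$, so $e(G)\le4$.

Now suppose that there are no twins. By Lemma~\ref{uncut}(a), each vertex $v$ has
a side $B_v$ that no vertex outside $N[v]$ cuts. By Lemma~\ref{uncut}(b), these
sides are disjoint for nonadjacent vertices. Since $G$ has no triangle, no point
lies in three of them. Hence the nonempty sets $B_u\cap B_v$ for $uv\in E(G)$ are
pairwise disjoint.
\end{proof}

\begin{corollary}\label{crown}
For even $n\ge6$, the graph $K_{n/2,n/2}$ minus a perfect matching has overlap
number $n^2/4-n/2-1$.
\end{corollary}
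\begin{proof}
This graph has $n^2/4-n/2$ edges, and deleting any closed neighborhood leaves a
star. Apply Theorems~\ref{edgeupper} and~\ref{edgelower}.
\end{proof}

\section{The overlap number of planar graphs}

As in~\cite{CKL}, we decompose a plane graph into edges and facial triangles.
Since the Cover Bound saves one element, a greedy decomposition is good enough.

\begin{lemma}\label{decomp}
The edge set of an $n$-vertex plane graph $G$ with $\delta(G)\ge2$ can be
partitioned into at most $2n-4$ edges and triangles.
\end{lemma}
\begin{proof}
Let $e=e(G)$, and let $t$ be the number of faces of length 3. All other faces
have length at least 4, and by Euler's Formula there are at least $e-n+2$ faces.
Hence $2e\ge4(e-n+2)-t$, that is, $e\le2n-4+t/2$.

Choose a maximal family of edge-disjoint triangular faces, say $s$ of them. Every
other triangular face lies across an edge from a chosen one, so $t\le4s$. The
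chosen triangles and the remaining edges form $e-2s\le2n-4$ parts.
\end{proof}

For the base case we use Beineke's Theorem~\cite{Bei} for graphs with at most
five vertices. Such a graph is the line graph of a simple graph unless it has an
induced $K_{1,3}$, is $K_5$ minus an edge, or is the complement of $P_2+P_3$.
Here $+$ denotes disjoint union.

\begin{lemma}\label{five}
Every graph with at most five vertices has overlap number at most $5$.
\end{lemma}
\begin{proof}
By the Deletion Bound, we may assume that $G$ has no twins and no isolated
vertex. Each of Beineke's exceptions has twins; for an induced $K_{1,3}$, a fifth
vertex treats two of the three leaves alike. Hence $G$ is the line graph of some
graph $R$.

We can choose $R$ with at most six vertices. If $G$ is connected, then take $R$
connected with at most five edges. Otherwise $G$ is $K_2+K_2$ or $K_2+K_3$, and
we take $P_3+P_3$ or $P_3+K_3$. View each edge of $R$ as a side of a split of six
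points. Two such splits cross exactly when the edges share an endpoint, so
Lemma~\ref{splits} applies.
\end{proof}

\begin{theorem}\label{planar}
Every plane graph $G$ with $n\ge5$ vertices satisfies $\ol(G)\le2n-5$. Equality
holds if all faces have length $4$ and $G$ has no star-cutset.
\end{theorem}
\begin{proof}
By induction on $n$, using Lemma~\ref{five} and the Deletion Bound, we may assume
that no vertex is simplicial. Let $\cF$ be the partition from Lemma~\ref{decomp}.
Each edge lies in exactly one member of $\cF$, and each vertex lies in at least
two. Hence the Cover Bound applies unless some edge $uv$ meets every member.

In that case, each other vertex lies in at most one member with $u$ and at most
one with $v$, so it is adjacent to both. Not being simplicial, it has at least
two further neighbors. Thus $e(G)\ge1+2(n-2)+(n-2)=3n-5$, contradicting
planarity.

If $G$ has no star-cutset, then it is connected, since otherwise some single
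vertex would be a star-cutset. If also all faces have length 4, then $G$ is
bipartite with $2n-4$ edges, and Theorem~\ref{edgelower} gives equality.
\end{proof}

\begin{example}[from \cite{CKL}]
The bound is attained for $n=8$ and for all $n\ge10$. For $n=2k+2$ with $k\ge3$,
take a cycle $c_1,\dots,c_{2k}$, an inner vertex adjacent to the $c_i$ with $i$
odd, and an outer vertex adjacent to the others. For $n=2k+3$ with $k\ge4$,
replace the inner vertex by two, with neighborhoods $\{c_1,c_3,c_5\}$ and
$\{c_5,c_7,\dots,c_{2k-1},c_1\}$. These plane graphs are bipartite with $2n-4$
edges, and deleting any closed neighborhood leaves a connected graph. Hence
Theorem~\ref{edgelower} applies.
\end{example}

\section{The maximum over $n$-vertex graphs}

We begin with Mantel's Theorem~\cite{Man} and two variants that follow from its
usual proof. The second variant explains the quantity $n^2/4-n/2$.

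\begin{lemma}\label{mantel}
Let $H$ be a triangle-free graph with $m$ vertices and $e$ edges.

{\rm(a)} $e\le m^2/4$.

{\rm(b)} If $e\ge m^2/4-r$, where $r<m/4$, then at least $m/2-r$ vertices have
the same neighborhood.

{\rm(c)} If $m\ge6$ and no vertex dominates another, then $e\le m(m-2)/4$.
\end{lemma}
\begin{proof}
We may assume $e>0$. Since
$\sum_{uv\in E(H)}(d(u)+d(v))=\sum_v d(v)^2\ge4e^2/m$, some edge $uv$ satisfies
$d(u)+d(v)\ge4e/m$. The sets $N(u)$ and $N(v)$ are independent and disjoint,
which proves (a). Let $Z$ be the set of vertices in neither.

In (b) we have $4e/m>m-1$, so $Z$ is empty. At most $r$ edges are missing between
$N(u)$ and $N(v)$. Hence all but at most $r$ vertices of the larger set have the
other set as their neighborhood.

If (c) fails, then $4e/m>m-2$, so $|Z|\le1$. A vertex $x\in N(u)-\{v\}$ is not
dominated by $v$, so it has a neighbor in $Z$. The same holds for each
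$y\in N(v)-\{u\}$, and therefore no such $x$ and $y$ are adjacent. Thus every $x$
has neighborhood $\{u\}\cup Z$ and every $y$ has neighborhood $\{v\}\cup Z$.
Since there are no twins, there is at most one $x$ and at most one $y$, which
gives $m\le5$.
\end{proof}

The next lemma contains the only construction we need. The cliques attached to a
triangle come from~\cite{CKL}, as does the idea of placing one vertex's set
inside another's, used there for one family of bipartite graphs.

\begin{lemma}\label{triangles}
Let $G$ be an $n$-vertex graph with no twins and no simplicial vertex. Let
$T_1,\dots,T_s$ be the vertex sets of disjoint triangles, where $s\ge0$, and let
$H=G-(T_1\cup\dots\cup T_s)$.

{\rm(a)} $\ol(G)\le e(H)+\sum_{i=0}^{s-1}(n-3i)-1$.

{\rm(b)} If $s\le1$ and $u$ dominates $w$ in $G$, where $u,w\in V(H)$, then
$\ol(G)\le e(H-w)+sn+1$.
\end{lemma}
\begin{proof}
Let $\cF$ consist of the edges of $H$, the edges of each $T_i$, and the cliques
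$\{z\}\cup(N(z)\cap T_i)$, where $z\notin T_1\cup\dots\cup T_i$ and $z$ has a
neighbor in $T_i$. This family covers $E(G)$, and
$|\cF|\le e(H)+\sum_{i=0}^{s-1}(n-3i)$. A vertex of $H$ shares exactly one member
with each neighbor. It lies in at least two members, since it is not simplicial.

(a) We verify the hypothesis of the Cover Bound for an edge $xy$. Some member
contains $x$ but not $y$: we have just seen this for $x\in V(H)$, and for
$x\in T_i$ an edge of $T_i$ serves. It remains to find a member avoiding both.
If $s=0$, then take an edge of $G-x-y$. If $s\ge1$ and
$\{x,y\}\not\subseteq T_1$, then take an edge of $T_1$. If $x,y\in T_1$, then
take a member covering an edge of $G-T_1$ and avoiding $T_1$. The required edges
exist, because a graph without simplicial vertices retains an edge when a clique
is deleted.

(b) Let $f(v)$ be the set of members containing $v$. Discard the members $ux$
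for $x\in N_H(w)$, and add all of $f(w)$ to $f(u)$. If such a vertex $x$ is left
with only one member, then $N(x)=\{u,w\}$. This happens for at most one $x$, and
we give it a new element of its own. The number of elements is now at most
$|\cF|-d_H(w)+1\le e(H-w)+sn+1$.

We have $f(w)\subseteq f(u)$, and any other two sets meet exactly when their
vertices are adjacent. It remains to check that $f(x)\not\subseteq f(y)$ when $x$
and $y$ are adjacent. If $x\in T_1$, then an edge of $T_1$ shows this. If
$x,y\in V(H)$, then $f(x)$ still has at least two elements, exactly one of which
is in $f(y)$. If $x\in V(H)$ and $y\in T_1$, then $f(y)$ includes no edge of $H$.
However, $f(x)$ included one originally, since $x$ is not simplicial, and every
discarded edge $ux'$ was replaced at both ends by $wx'$.
\end{proof}

\begin{theorem}\label{main}
Every graph $G$ with $n\ge14$ vertices satisfies
$\ol(G)\le\lfloor n^2/4-n/2-1\rfloor$. The bound is attained for every even $n$.
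\end{theorem}
\begin{proof}
Corollary~\ref{crown} gives the second statement. Let $q=n(n-2)/4$. We prove by
induction, for all $n\ge1$, that
\[
\ol(G)\le\max\{q-1,\ 2n+13\}.
\]
For $n\ge14$ the maximum is $q-1$. The case $n=1$ is trivial, and the right side
increases by at least 2 at each step. By the Deletion Bound, we may therefore
assume that $G$ has no twins and no simplicial vertex.

Choose a maximal family of disjoint triangles $T_1,\dots,T_s$. The remaining
graph $H$ is triangle-free, so Lemmas~\ref{mantel}(a) and~\ref{triangles}(a) give
\[
\ol(G)\le F(s)-1,\qquad\text{where}\quad
F(s)=\frac{(n-3s)^2}{4}+sn-\frac{3s(s-1)}{2}.
\]
The function $F$ is convex, and
\[
F(0)=\frac{n^2}{4},\qquad F(1)=q+\frac94,\qquad F(2)=q-\frac{n-12}{2},\qquad
F\Big(\frac n3\Big)=q-\frac{n(n-12)}{12}.
\]
If $n\le12$, then $F(s)\le\max\{F(0),F(n/3)\}\le3n\le2n+12$. If $n\ge13$ and
$s\ge2$, then $F(s)\le\max\{F(2),F(n/3)\}\le q$. If $n=13$ and $s=1$, then
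$F(s)=38<2n+13$. Two cases remain. In both we use Lemma~\ref{mantel}(b) with
$r=2$ in this form:

\begin{quote}
$(*)$ A triangle-free graph on $m\ge11$ vertices, no four of which have the same
neighborhood, has at most $(m^2-9)/4$ edges.
\end{quote}

{\it Case 1: $s=0$ and $n\ge13$.}
If no vertex dominates another, then Lemma~\ref{mantel}(c) gives $e(G)\le q$, so
$\ol(G)\le q-1$ by Lemma~\ref{triangles}(a). Otherwise, let $w$ be a dominated
vertex. No three vertices have the same neighborhood in $G-w$, since two of them
would be twins in $G$. By Lemma~\ref{triangles}(b) and $(*)$,
\[
\ol(G)\le\frac{(n-1)^2-9}{4}+1=q-1.
\]

{\it Case 2: $s=1$ and $n\ge14$.}
If some vertex of $H$ dominates another vertex of $H$ in $G$, then
Lemmas~\ref{triangles}(b) and~\ref{mantel}(a) give
\[
\ol(G)\le\frac{(n-4)^2}{4}+n+1=F(2)-1\le q-1.
\]
Otherwise, vertices with the same neighborhood in $H$ have pairwise incomparable
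neighborhoods in $T_1$. Among any four subsets of a 3-set, two are comparable, so
$(*)$ applies to $H$. By Lemma~\ref{triangles}(a),
\[
\ol(G)\le\frac{(n-3)^2-9}{4}+n-1=q-1.\qedhere
\]
\end{proof}

This completes the proofs of the four theorems. We close with the correction
mentioned in the Introduction. For $n=2k+1$, the bound in Theorem~\ref{main} is
$k^2-2$. The example proposed in Corollary 3.11 of the arXiv version
of~\cite{CKL} deletes from $K_{k,k+1}$ a matching of size $k$ and one edge $xy$
at the unmatched vertex $y$. In this graph $y$ is a twin of the vertex matched to
$x$, so the overlap number is only $k^2-k-1$. For $n\ge21$, no other example can
take its place.

\begin{proposition}\label{odd}
If $G$ has $n=2k+1\ge21$ vertices, then $\ol(G)\le k^2-3$.
\end{proposition}
\begin{proof}
We revisit the proof of Theorem~\ref{main}. If $G$ has twins or a simplicial
vertex, then that theorem and the Deletion Bound give $\ol(G)\le k^2-k+1$. The
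bounds $F(2)-1$ and $F(n/3)-1$ are also below $k^2-3$. In both uses of $(*)$, the
order $m$ is even and at least 18. Taking $r=3$ in Lemma~\ref{mantel}(b) then
gives at most $m^2/4-4$ edges, and both resulting bounds become $k^2-3$. It
remains to show that $e(G)\le k^2-2$ when $G$ is triangle-free and no vertex
dominates another.

Suppose that $G$ is bipartite, with parts of sizes $a<b$. Every vertex of the
larger part has a nonneighbor in the smaller, and at most $a$ of them have only
one. Hence $e(G)<(a-1)b\le k^2-1$.

Otherwise, as in~\cite{CKL}, take a shortest odd cycle $C$, of length $\ell\ge5$.
It has no chord, and each other vertex has at most two neighbors on it. Thus
$e(G)\le2n-\ell+e(G-C)$. If $\ell\ge7$, then Lemma~\ref{mantel}(a) gives
$e(G)\le k^2-2k+4$. If $\ell=5$, then vertices with the same neighborhood in
$G-C$ have pairwise incomparable independent sets as their neighborhoods on $C$.
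The independent sets of a 5-cycle are covered by five chains, so there are at
most five such vertices. Lemma~\ref{mantel}(b) with $r=2$ now gives
$e(G-C)\le(k-2)^2-3$, and hence $e(G)\le k^2-2$.
\end{proof}

We have not determined the exact maximum for odd $n$, nor whether the bound in
Theorem~\ref{main} is attained for $n\in\{15,17,19\}$.

\end{document}
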